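# Two homotopies and the quantum cohomology of toric varieties

Claude

*Autonomous unpublished manuscript*

Let $X$ be a smooth complete toric variety. Borisov [B1] attached to it a vertex superalgebra with a differential $D$, which computes the cohomology of the chiral de Rham complex $\Omega^{ch}_X$ of [MSV]. Malikov and Schechtman [MS] deformed this algebra to a family $V_{L,\phi}$, where $\phi$ represents a class in $H^2(X)$, and added to $D$ the chiral de Rham differential $Q_0$. Their main theorem ([MS], Theorem 4.2, and Theorem 2.4 for $\mathbb P^N$) reads
$$H_{Q_0+D}(V_{L,\phi})=QH^*_\phi(X),\tag{$*$}$$
where the right-hand side is Batyrev's quantum cohomology ring [Bat].

The proof in [MS] treats the two differentials in turn and joins them by a spectral sequence with an unbounded filtration. Most of the work goes into convergence: a primitive of a cocycle is built as an infinite series, which is shown to terminate by comparing two rates of growth. This is done for $\mathbb P^N$ and sketched in general. We know of no other proof. Frenkel and Losev [FL] refer to [MS] for the general computation, and Arakawa and Malikov [AM] again use a spectral sequence for a purely even analogue.

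This note proves $(*)$ with no spectral sequence and no estimate. The operators $\Psi^i_0$ and $G_0$, which serve in [MS] as homotopies for $Q_0$, anticommute with $D$. They are therefore homotopies for $Q_0+D$ itself, and contract the whole complex onto a Koszul complex in one step. The ingredients are not ours: the use of $G_0$ goes back to [MSV], and its compatibility with $D$ is noted in [MS], 2.2; cf. [B2]. The new point is to apply them to the total differential.

The argument computes the left-hand side of $(*)$ for every $X$ and every $\phi$. It shows that $(*)$ holds exactly when $QH^*_\phi(X)$ is finite-dimensional, a condition left tacit in [MS]. The condition is satisfied for all $\phi$ if $X$ is Fano, and for generic $\phi$ if $X$ is arbitrary. It cannot be removed: in 3.3 we give a Kähler class on a toric surface for which $(*)$ is false. Thus $(*)$ is proved in every case in which it is true.

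In §4, which is not needed for $(*)$, homotopies also give short proofs of Theorems 2.5A and 2.5B of [MS], without representation theory.

## §1. Borisov's algebra and its deformations

**1.1.** *The space and the fields.* Let $L_A$ and $L_B$ be dual lattices with dual bases $A^i$, $B^i$, $1\le i\le N$, and let $L=L_A\oplus L_B$. Let $F$ be the free supercommutative algebra on even generators $A^i_{-k},B^i_{-k}$ $(k\ge1)$ and odd generators $\Psi^i_{-k}$ $(k\ge1)$, $\Phi^i_{-k}$ $(k\ge0)$. We grade $F$ by *level*, a generator with subscript $-k$ having level $k$. The vertex algebra $V_L$ has underlying space $F\otimes\mathbb C[L]$.

The generators of $F$ act by multiplication. The operators $A^i_k,B^i_k,\Phi^i_k$ $(k>0)$ and $\Psi^i_k$ $(k\ge0)$ are the derivations of $F$ determined by
$$[A^i_k,B^j_l]=k\,\delta_{ij}\delta_{k+l,0},\qquad[\Psi^i_k,\Phi^j_l]=\delta_{ij}\delta_{k+l,0},\tag{1.1}$$
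all other brackets being zero. Brackets are always supercommutators. On $F\otimes e^{a+b}$, where $a\in L_A$ and $b\in L_B$, the operators $A^i_0$ and $B^i_0$ are the scalars $(A^i,b)$ and $(B^i,a)$.

For $a\in L_A$ put $a_k=\sum_i(B^i,a)A^i_k$ and $\Psi^a_k=\sum_i(B^i,a)\Psi^i_k$. We need the fields
$$a(z)=\sum_ka_kz^{-k-1},\qquad\Psi^a(z)=\sum_k\Psi^a_kz^{-k-1},\qquad\Phi^i(z)=\sum_k\Phi^i_kz^{-k},$$
$$e^a(z)=e^a\exp\Big(-\sum_{k<0}\frac{a_k}kz^{-k}\Big)\exp\Big(-\sum_{k>0}\frac{a_k}kz^{-k}\Big)z^{a_0}.\tag{1.2}$$
Here $e^a$ acts by multiplication on $\mathbb C[L]$. As in [B2], the sign cocycle of the lattice algebra is chosen trivial on $L_A\times L$.

**1.2.** *The deformed products.* Let $\Sigma$ be the complete regular fan of $X$ in $L_A$, and let $\xi_1,\dots,\xi_n$ be the generators of its rays. Let $\phi$ be a real or complex function on $L_A$ which is linear on each cone. The algebra $V_{L,\phi}$ is obtained by pulling back the products of $V_L$ along the map $f\otimes e^{a+b}\mapsto\exp(-\phi(a))f\otimes e^{a+b}$. In the formulas of 1.1 this changes only the operator $e^a$, which becomes
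$$e^a\cdot e^{a'+b}=\exp\big(\phi(a+a')-\phi(a)-\phi(a')\big)\,e^{a+a'+b}.\tag{1.3}$$

In Borisov's algebra $V_L^\Sigma$ the scalar in (1.3) is replaced by $1$ if $a,a'$ lie in a common cone, and by $0$ otherwise. Let $ht$ be the piecewise linear function with $ht(\xi_j)=1$ for all $j$. For $X=\mathbb P^N$ the scalar $q^{ht(a)+ht(a')-ht(a+a')}$ defines the algebra $V_{L,q}$. It equals $V_{L,\phi}$ with $\phi=-(\log q)\,ht$ if $q\ne0$, and $V_L^\Sigma$ if $q=0$.

Let $V$ be any of these algebras. By (1.1) and (1.2), the field $e^a(z)$ commutes with all $A^i_k$, $\Phi^i_k$, $\Psi^i_k$ and $e^{a'}(w)$, and
$$e^a(z)'=a(z)e^a(z),\qquad[B^i_k,e^a(z)]=(B^i,a)z^ke^a(z).\tag{1.4}$$

**1.3.** *The differential.* Writing $\int$ for the coefficient of $z^{-1}$, set
$$Q_0=\sum_{i,k}A^i_{-k}\Phi^i_k,\qquad D=\sum_{j=1}^n\int\Psi^{\xi_j}(z)e^{\xi_j}(z),\qquad d=Q_0+D.$$
Each of $Q_0$ and $D$ is odd and is built from mutually supercommuting operators, so $Q_0^2=D^2=0$. From (1.1),
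$$[Q_0,\Psi^i_k]=A^i_k,\qquad[Q_0,B^i_k]=-k\Phi^i_k.\tag{1.5}$$
Hence $[Q_0,D]=\sum_j\int e^{\xi_j}(z)'=0$, and $d^2=0$. Being the residue of a field, $d$ is a derivation of all the products of $V$. We regard $H_d(V)$ as an algebra under the $(-1)$-st product.

## §2. Contraction onto a Koszul complex

**2.1.** *The two homotopies.* Let $R$ be the span of the $e^a$, $a\in L_A$, with the product (1.3). Put
$$K=R\otimes\Lambda[\Phi^1_0,\dots,\Phi^N_0]\subset V,\qquad W_i=\sum_{j=1}^n(B^i,\xi_j)e^{\xi_j}\in R.$$
For $v\in K$ the formulas of 1.1 give
$$e^a(z)v=e^av+O(z),\qquad\Phi^i(z)v=\Phi^i_0v+O(z),\qquad\Psi^a(z)v=z^{-1}\Psi^a_0v+O(1).\tag{2.1}$$
In particular, the $(-1)$-st product restricts to the usual supercommutative product on $K$.

**Theorem 2.1.** *The subspace $K$ is $d$-stable, and $(K,d)$ is the Koszul complex of $W_1,\dots,W_N\in R$. The inclusion $K\subset V$ induces an isomorphism of algebras $H_d(K)\cong H_d(V)$.*

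**Proof.**

1) *Two commutators.* Let
$$G_0=\sum_{i,k}B^i_{-k}\Psi^i_k=\sum_i\Big\{B^i_0\Psi^i_0+\sum_{k>0}\big(B^i_{-k}\Psi^i_k+\Psi^i_{-k}B^i_k\big)\Big\}.$$
By (1.5), $[Q_0,G_0]$ is the conformal weight operator
$$L_0=\sum_i\Big\{B^i_0A^i_0+\sum_{k>0}\big(B^i_{-k}A^i_k+A^i_{-k}B^i_k+k\Phi^i_{-k}\Psi^i_k+k\Psi^i_{-k}\Phi^i_k\big)\Big\}.\tag{2.2}$$
It multiplies $f\otimes e^{a+b}$ by $(a,b)+\operatorname{level}(f)$.

Since $D$ contains no $\Phi$, we have $[D,\Psi^i_0]=0$. By (1.4), $[G_0,e^a(z)]=z\Psi^a(z)e^a(z)$. Therefore
$$[G_0,\Psi^a(z)e^a(z)]=-z\,\Psi^a(z)\Psi^a(z)e^a(z)=0,$$
and so $[D,G_0]=0$. Altogether,
$$[d,\Psi^i_0]=A^i_0,\qquad[d,G_0]=L_0.\tag{2.3}$$

2) *The contraction.* The operators $A^1_0,\dots,A^N_0,L_0$ are diagonal in the monomial basis of $V$. They commute with $d$, by (2.3) and $d^2=0$. Thus the complex $V$ is the direct sum of their joint eigenspaces. If one of the eigenvalues is nonzero, then (2.3) makes a nonzero scalar homotopic to zero on that summand, and the summand is acyclic.

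What remains is the joint kernel. A monomial $f\otimes e^{a+b}$ is killed by all $A^i_0$ exactly when $b=0$, and is then killed by $L_0$ exactly when $f$ has level $0$. So the joint kernel is $K$.

3) *The differential on $K$.* Every term of $Q_0$ kills $K$: the factor $\Phi^i_k$ does so if $k>0$, and the factor $A^i_{-k}$ if $k\le0$. By (2.1),
$$D|_K=\sum_je^{\xi_j}\Psi^{\xi_j}_0=\sum_iW_i\,\frac{\partial}{\partial\Phi^i_0}.\qquad\square$$

**Remark.** The same proof with $Q_0$ in place of $d$ gives $H_{Q_0}(V)=K$. Hence the repeated cohomology $H_D(H_{Q_0}(V))$ of [MS], Theorem 2.3, also equals $H_d(K)$.

**2.2.** *Projective space.* We use one standard fact; see [BH], 1.6.19 and 2.1.2, applied at each maximal ideal containing the $W_i$.

**(K)** *Let $R$ be a finitely generated Cohen–Macaulay $\mathbb C$-algebra of pure dimension $N$, and let $W_1,\dots,W_N\in R$. If $R/(W_1,\dots,W_N)$ is finite-dimensional, the Koszul homology of the $W_i$ vanishes in positive degrees. Otherwise it is nonzero in degree $1$.*

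For $\mathbb P^N$ we have $\xi_i=A^i$ for $i\le N$ and $\xi_{N+1}=-\sum_iA^i$. The assignment $z_j\mapsto e^{\xi_j}$ identifies $R$ with the hypersurface ring
$$\mathbb C[z_1,\dots,z_{N+1}]/(z_1\cdots z_{N+1}-q^{N+1}).$$
Indeed, the relation holds in $R$, and the monomials omitting some variable span this ring and go bijectively to the basis $\{e^a\}$. Here $W_i=z_i-z_{N+1}$. Theorem 2.1 and (K) give, for every $q\in\mathbb C$,
$$H_{Q_0+D}(V_{L,q})=\mathbb C[T]/(T^{N+1}-q^{N+1}).$$

## §3. Arbitrary toric varieties

**3.1.** *Batyrev's ring.* By [Bat], Definition 5.1, $QH^*_\phi(X)$ is the quotient of $\mathbb C[z_1,\dots,z_n]$ by the linear forms $\sum_j(B^i,\xi_j)z_j$ and the binomials
$$Z^m-Z^{m'},\qquad m,m'\in\mathbb Z_{\ge0}^n,\quad\sum_jm_j\xi_j=\sum_jm'_j\xi_j,\tag{3.1}$$
where $Z^m=\prod_j\big(\exp(\phi(\xi_j))z_j\big)^{m_j}$.

**Theorem 3.1.** *For every $X$ and $\phi$, the assignment $z_j\mapsto e^{\xi_j}$ defines an embedding of algebras*
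$$QH^*_\phi(X)\hookrightarrow H_{Q_0+D}(V_{L,\phi}).$$
*If $QH^*_\phi(X)$ is finite-dimensional, this is an isomorphism. Otherwise the right-hand side has a nonzero odd part, and $(*)$ fails.*

**Proof.** Put $x^a=\exp(\phi(a))e^a$. By (1.3), $x^ax^{a'}=x^{a+a'}$, so $R$ is the ring of Laurent polynomials in $x_i=x^{A^i}$.

The homomorphism $\mathbb C[z_1,\dots,z_n]\to R$, $z_j\mapsto e^{\xi_j}$, sends $Z^m$ to $x^{\sum m_j\xi_j}$. Since $\Sigma$ is complete and regular, it maps the basis $\{Z^m\}$ onto the basis $\{x^a\}$. It is therefore surjective, with kernel spanned by the differences (3.1). The linear forms go to the $W_i$. Hence
$$QH^*_\phi(X)=R/(W_1,\dots,W_N),\tag{3.2}$$
which is the Koszul homology in degree $0$. Now apply Theorem 2.1 and (K). $\square$

If $\phi$ is real, all the spaces and maps above are defined over $\mathbb R$, so the theorem also holds with real coefficients.

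Formula (3.2) is Batyrev's description of $QH^*_\phi(X)$ as a Jacobian ring ([Bat], §8). Namely, $W_i=x_i\,\partial W/\partial x_i$ for
$$W=\sum_jc_jx^{\xi_j},\qquad c_j=\exp(-\phi(\xi_j)).$$
So the condition of Theorem 3.1 says that $W$ has finitely many critical points on the torus $\mathbb T=\operatorname{Spec}R$.

**3.2.** *The finiteness condition.* The following facts are well known, and we include the short proofs.

**Proposition 3.2.** (i) *If $X$ is Fano, then $QH^*_\phi(X)$ is finite-dimensional for every $\phi$.*

(ii) *For any $X$ there is a nonempty Zariski open set of $c\in\mathbb C^n$ for which the critical points of $W$ are nondegenerate and finite in number. In particular, $(*)$ holds on a dense open set of real $\phi$.*

**Proof.** (i) The Fano condition means that $ht(a+a')\le ht(a)+ht(a')$, with equality only when $a,a'$ lie in a common cone. So $ht$ defines an increasing filtration of $R$, and by (1.3) the associated graded ring is the Stanley–Reisner ring of $\Sigma$. The quotient of the latter by the $W_i$ is $H^*(X)$ ([Bat], Theorem 3.8). This finite-dimensional space surjects onto the associated graded ring of (3.2).

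(ii) For fixed $x\in\mathbb T$, the equations $W_i=0$ are $N$ independent linear conditions on $c$. The subscheme they define in $\mathbb C^n\times\mathbb T$ is thus a vector bundle over $\mathbb T$, smooth of dimension $n$. By generic smoothness, its projection to $\mathbb C^n$ is étale over a nonempty open set. The fibres over this set, which are the critical schemes of $W$, are finite and reduced. Finally, a proper algebraic subset of $\mathbb C^n$ is nowhere dense in $\mathbb R^n_{>0}$. $\square$

**3.3.** *A Kähler class for which $(*)$ fails.* Let $X$ be $\mathbb P^1\times\mathbb P^1$ blown up at its four torus-fixed points. Its rays are generated by $(\pm1,0)$, $(0,\pm1)$, $(\pm1,\pm1)$. The function
$$\phi(s,t)=\big(|s|+|t|+\max(|s|,|t|)\big)\log2$$
is convex and is given by eight different linear forms on the eight maximal cones. So it is strictly convex. The coefficients $c_j$ are $1/4$ on the axes and $1/8$ on the diagonals. Writing $x,y$ for $x_1,x_2$, we get
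$$8W+4=\frac{(1+x)^2(1+y)^2}{xy},$$
a polynomial familiar as a mirror of the quartic del Pezzo surface.

Put $u=(1+x)(1+y)$, $f=(x-1)(1+y)$ and $g=(1+x)(y-1)$. Then $8xyW_1=uf$ and $8xyW_2=ug$. The element
$$\theta=g\Phi^1_0-f\Phi^2_0\in K$$
is a cocycle, and the coboundaries of its degree are the multiples of $u\theta$. By Theorem 2.1, $H_d(V_{L,\phi})$ contains the nonzero odd subspace $(R/(u))\,\theta$.

The two sides of $(*)$ are not even isomorphic as ungraded algebras. The subspace just found is infinite-dimensional and consists of elements of square zero. On the other hand, $R/(u)$ is reduced, so the nilpotents of $R/(uf,ug)$ lie in $(u)/(uf,ug)\cong R/(f,g)$. This space is finite-dimensional because $f$ and $g$ are coprime.

The step of [MS] that needs the finiteness condition is the last one, where regularity of the sequence $W_i$ is inferred from the Cohen–Macaulay property alone.

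## §4. The differential $D$ and the cohomology of $\Omega^{ch}_{\mathbb P^N}$

**4.1.** *Statements.* Let $W_{il}=x_l\,\partial W_i/\partial x_l=\sum_j(B^i,\xi_j)(B^l,\xi_j)e^{\xi_j}$. A critical point of $W$ is nondegenerate if the symmetric matrix $(W_{il})$ is invertible there.

**Theorem 4.1A.** *If all critical points of $W$ on $\mathbb T$ are nondegenerate, then*
$$H_D(V_{L,\phi})=H_D(K)=QH^*_\phi(X).$$

**Theorem 4.1B.** *For $0<i<N$, the inclusion $\Omega^*_{\mathbb P^N}\subset\Omega^{ch}_{\mathbb P^N}$ induces an isomorphism on $H^i$.*

For $V_{L,q}$ with $q\ne0$, the matrix $(W_{il})$ at a critical point is $T(\delta_{il}+1)$ with $T^{N+1}=q^{N+1}$, and is invertible. So Theorem 4.1A contains Theorem 2.5A of [MS], and by 3.2 it applies to any $X$ with generic $\phi$. Theorem 4.1B is Theorem 2.5B of [MS]. As there, we deduce the second theorem from the first and from Borisov's theorem.

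**4.2.** *Proof of Theorem 4.1A.* The operators $A^i_0$ and $L_0$ commute with $d$ and $Q_0$, hence with $D$. It suffices to show that their joint eigenspaces other than $K$ are $D$-acyclic.

1) *Reduction to $F\otimes R$.* The fields $r(z)$, $r\in R$, and $A^l(z)$ commute with one another and with $D$, so they act on $H_D(V)$. The map $r\mapsto r(z)$ is multiplicative. Since $[D,\Phi^i(z)]=W_i(z)$, the ideal $(W_1,\dots,W_N)$ acts on $H_D(V)$ by zero. Differentiating, we find that on $H_D(V)$
$$0=W_i(z)'=\sum_lW_{il}(z)A^l(z).$$
By hypothesis, $(W_{il})$ is invertible modulo this ideal. Hence $A^l(z)$, and in particular $A^l_0$, acts by zero. Thus $H_D(V)=H_D(F\otimes R)$. The latter complex is a chiral Landau–Ginzburg complex of the kind studied in [GM] and [Bou].

2) *Positive weights.* Let $F_w$ be the finite-dimensional part of $F$ of level $w>0$. The operator $D$ is $R$-linear, and it lowers by one the number of $\Phi$'s minus the number of $\Psi$'s. So $F_w\otimes R$ is a bounded complex of free $R$-modules of finite rank. By Nakayama's lemma, it is acyclic if its fibre $(F_w,D_p)$ is acyclic at every point $p\in\mathbb T$.

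Grade $F_w$ by $\nu$, the number of $A$'s minus the number of $B$'s. Each $A^i_k$ with $k\ne0$ raises $\nu$ by one. Expanding the exponentials in (1.2) gives $D_p=\sum_{r\ge0}D^{(r)}$, where $D^{(r)}$ raises $\nu$ by $r$, and
$$D^{(0)}=\sum_iW_i|_p\,\Psi^i_0,\qquad D^{(1)}=-\sum_{i,l}W_{il}|_p\sum_{k\ne0}\frac1k\Psi^i_{-k}A^l_k.$$

If some $W_i|_p\ne0$, then $[D_p,\Phi^i_0]$ is the scalar $W_i|_p$ plus an operator raising $\nu$.

If $p$ is critical, then $D^{(0)}=0$. Let $(h^{il})$ be the inverse of $(W_{il}|_p)$, and set
$$S=\sum_{i,l}h^{il}\sum_{k>0}k\big(\Phi^i_{-k}B^l_k-B^l_{-k}\Phi^i_k\big).$$
For $k\ne0$ we have
$$[D^{(1)},\Phi^i_k]=-\frac1k\sum_lW_{il}|_p\,A^l_k,\qquad[D^{(1)},B^l_k]=-\sum_iW_{il}|_p\,\Psi^i_k.$$
Therefore $[D^{(1)},S]$ is the sum of the terms with $k>0$ in (2.2), which equals $w$ on $F_w$. Since $S$ lowers $\nu$ by one, $[D_p,S]$ is the scalar $w$ plus an operator raising $\nu$.

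An operator raising $\nu$ is nilpotent on $F_w$. So in both cases an invertible operator is homotopic to zero, and the fibre is acyclic. Hence $H_D(V)=H_D(K)$, which equals $QH^*_\phi(X)$ by (K) and (3.2). $\square$

**4.3.** *Proof of Theorem 4.1B.* Give $F\otimes e^{a+b}$ the *height* $ht(a)\ge0$. We use Borisov's theorem ([B1]; see the exposition in [GM], §3): the cohomology of $(V_L^\Sigma,D)$ in height $i$ is isomorphic to $H^i(\mathbb P^N,\Omega^{ch}_{\mathbb P^N})$, compatibly with conformal weight. In particular, it vanishes for $i>N$. The weight $0$ summand of $\Omega^{ch}_{\mathbb P^N}$ is $\Omega^*_{\mathbb P^N}$ [MSV]. So we must show that this cohomology vanishes in nonzero weights when $0<i<N$.

Write $a=\sum_jm_j\xi_j$ with $\min_jm_j=0$, so that $ht(a)=\sum_jm_j$. Since $\sum_j\xi_j=0$, adding one $\xi_j$ either raises the height by $1$ or lowers it by $N$. Accordingly, on $V_{L,q}$ with $q=1$ we have $D=D_++D_-$. Here $D_+$ raises the height by $1$ and is the differential of $V_L^\Sigma$. The operator $D_-$ lowers the height by $N$, and so kills all heights below $N$.

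Let $v$ have height $i$, $0<i<N$, and nonzero weight, and suppose that $D_+v=0$. Then $Dv=0$, and Theorem 4.1A gives $v=Du$. Modulo $N+1$, the operator $D$ raises the height by one. We may therefore take
$$u=u_0+\dots+u_r,\qquad u_s\text{ of height }i-1+s(N+1),$$
with $r$ as small as possible.

Suppose that $r>0$. The top component of $Du=v$ reads $D_+u_r=0$. The height of $u_r$ exceeds $N$, so $u_r=D_+u'$ with $u'$ of height one less. Replacing $u$ by $u-Du'$ decreases $r$, a contradiction. Hence $r=0$, and $v=Du_0=D_+u_0$. $\square$
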